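\documentclass[a4paper,12pt]{article}
\usepackage[utf8]{inputenc}
\usepackage{amsmath,amsthm,amssymb}

\newtheorem{Thm}{Theorem}[section]
\newtheorem{Lem}[Thm]{Lemma}
\newtheorem{Prop}[Thm]{Proposition}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\T}{\mathbb{T}}
\newcommand{\N}{\mathbb{N}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\eps}{\varepsilon}
\newcommand{\cK}{\mathcal{K}}
\newcommand{\cW}{\mathcal{W}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cZ}{\mathcal{Z}}
\newcommand{\av}[1]{\langle #1\rangle}
\newcommand{\avv}[1]{\langle\!\langle #1\rangle\!\rangle}

\begin{document}
\begin{center}
{\Large\bf On the Fu\v{c}\'ik spectrum of the wave operator\\ for almost every period}
\end{center}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

\begin{center}
{\bf Abstract}
\end{center}
\noindent We consider weak solutions of
$$
u_{tt}-u_{ss}=au^+-bu^-+p(s,t,u)
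$$
which vanish at $s=0,\pi$ and have period $T$ in $t$, for $T$ in an explicit set of full measure. When $p\equiv0$ we prove that the Fu\v{c}\'ik spectrum fills whole regions of the plane. Among the pairs $(a,b)$, $a\ne b$, which do not lie between two Fu\v{c}\'ik curves of the stationary problem through the same eigenvalue, it contains every pair with $ab\ge0$ and almost every pair with $ab<0$. Of the regions between the curves, the first is disjoint from the spectrum and the others are asymptotically so at their vertices. We also obtain arbitrarily large continuous solutions when $p$ is sublinear and even in $t$, with no monotonicity assumption. The solutions are infinite sums of travelling waves of rapidly increasing frequencies.

\section{Introduction}

The Fu\v{c}\'ik spectrum of a self-adjoint operator $L$ in a space $L^2$ consists of the pairs $(a,b)$ such that $Lu=au^+-bu^-$ for some nonzero $u\in D(L)$. It was introduced by Fu\v{c}\'ik \cite{F} and Dancer \cite{D}, and the basic problem is to determine it. For $-d^2/ds^2$ on $]0,\pi[$ with Dirichlet conditions this was done in \cite{F}. One finds the lines $a=1$ and $b=1$ and the curves $k/\sqrt a+k'/\sqrt b=1$, where $k,k'\ge1$ and $|k-k'|\le1$. Two distinct curves cross at $(j^2,j^2)$ when $j$ is odd. The open sets between them, the type-II regions, are
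\begin{align*}
\cL_1&=\{(a-1)(b-1)<0\},\\
\cL_{2k+1}&=\Bigl\{a,b>0:\ \Bigl(\frac{k}{\sqrt a}+\frac{k+1}{\sqrt b}-1\Bigr)\Bigl(\frac{k+1}{\sqrt a}+\frac{k}{\sqrt b}-1\Bigr)<0\Bigr\},\qquad k\ge1 .
\end{align*}
For partial differential operators the known results mostly concern particular curves. We mention the first curve of de Figueiredo and Gossez \cite{FG}, and the description near an isolated eigenvalue by Ben-Naoum, Fabry and Smets \cite{BFS}.

Let $\Sigma_T$ be the Fu\v{c}\'ik spectrum of $\Box=\partial_t^2-\partial_s^2$ with Dirichlet conditions at $s=0,\pi$ and period $T$. For $T=2\pi$, Gir\~ao and Tehrani \cite{GT} used a dual variational method to construct two extremal curves of $\Sigma_T$ through each nonzero eigenvalue. They also solved the asymptotically linear problem outside these curves, under monotonicity conditions. Their method depends on the gaps between consecutive eigenvalues. So does the work of McKenna \cite{McK} on certain irrational values of $T/\pi$. For almost every $T$, however, the eigenvalues are dense in $\R$. This small divisor difficulty has accompanied the subject since the work of Rabinowitz \cite{R}; see the survey of Brezis \cite{Br}. Craig and Wayne \cite{CW}, Gentile, Mastropietro and Procesi \cite{GMP} and Berti and Bolle \cite{BB} overcame it for smooth nonlinearities and small solutions, by discarding a set of periods which depends on the nonlinearity. The function $au^+-bu^-$ is not smooth, and by homogeneity it has no small amplitude regime.

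In this work we fix $T$ in a set of full measure defined by two arithmetic conditions. We show that $\Sigma_T$ contains \emph{every} pair with $a\ne b$ and $ab\ge0$ which lies outside the sets $\cL_j$. The same holds for $ab<0$, apart from the zero set of one analytic function. In the other direction, $\cL_1$ does not meet $\Sigma_T$, and near $(j^2,j^2)$ neither does any double sector strictly narrower than $\cL_j$. In particular, among the pairs with $a\ne b$, $ab\geq0$ and $a,b\le9$, the spectrum is exactly the set $(a-1)(b-1)\ge0$. On the diagonal, by contrast, it is countable. Our construction also solves the asymptotically linear problem, although $(a,b)$ belongs to the spectrum. We do not determine $\Sigma_T$ inside $\cL_3,\cL_5,\dots$ away from their vertices. The solutions we construct are continuous, and we do not claim that they have finite energy.

Let us describe the approach. A travelling wave whose frequency vector is very long and almost characteristic acts on the rest of the solution as an independent random variable. We therefore study an extended system in which finitely many waves sit at infinite frequency. Averaging over them makes the nonlinearity smooth. Their amplitudes are free parameters, which we use to hold the mean slope of the nonlinearity at a number $m$ badly approximated by the eigenvalues. With this constraint the small divisors cause no loss of regularity. We then add a much smaller generation of such waves, bring the previous generation down to finite frequency, and repeat. In the limit the averaging disappears.

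Several ingredients are borrowed. Fixing the renormalized frequencies in advance is the counterterm method used in \cite{GMP}, and estimates for products of two small divisors appear in \cite{BB}. Lemma~\ref{K} is a paralinearization in the sense of Bony \cite{Bo}. The equations for the waves are the profile equations of nonlinear geometric optics \cite{JMR}. The successive choice of ever higher frequencies is in the spirit of Anosov and Katok \cite{AK}.

Section~2 introduces the renormalized equation and the extended system. In Section~3 we show that a regular solution of the extended system leads to a solution of the wave equation. In Section~4 we construct one and describe $\Sigma_T$, and Section~5 treats the nonhomogeneous equation. The main results are Theorems~\ref{main}, \ref{sharp} and~\ref{forced}.

\section{Two auxiliary problems}

Put $\omega=2\pi/T$ and rescale time. Then $\Box=\omega^2\partial_t^2-\partial_s^2$ acts on functions of $z=(s,t)\in\Omega=[0,\pi]\times\T$, where $\T=\R/2\pi\Z$. We write $\av{\cdot}$ for mean values. For $w=(j,l)\in\Z^2$ let
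$$
\bar w=(j,-l),\qquad x(w)=j-\omega l,\qquad \lambda(w)=x(w)x(\bar w)=j^2-\omega^2l^2 .
$$
We have
\begin{equation}\label{det}
x(w)x(\bar v)-x(\bar w)x(v)=2\omega\det(w,v).
\end{equation}
The vectors $w\in\N\times\N_0$ are called \emph{modes}. The self-adjoint operator $\Box$ has the eigenfunctions $\phi_w=\sin js\cos lt$ and $\sin js\sin lt$, with eigenvalue $\lambda(w)$. A weak solution is an element of its domain in $L^2(\Omega)$ which satisfies the equation. Except in the nonexistence results, our functions are even in $t$. We write $u=\sum u_w\phi_w$ and $|u|_1=\sum|u_w|$.

We call $T$ \emph{admissible} if
\begin{itemize}
\item[(T1)] for each $\eps>0$ there is $c>0$ such that $|x(w)|\ge c|w|^{-1-\eps}$ for all $w\ne0$;
\item[(T2)] the values of $\lambda$ accumulate at $0$ from both sides.
\end{itemize}
Condition (T1) says that $\omega$ has irrationality exponent two. Condition (T2) holds if the partial quotients of $\omega$ of even index, and those of odd index, are unbounded. So almost every $T$ is admissible (see \cite{Kh}). If $T$ is admissible, then so is $T/q$ for $q\in\N$. From now on $T$ is admissible.

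The modes with $R\le|w|\le2R$ and $|\lambda(w)|\le Y$ satisfy $|x(w)|\le CY/R$. By (T1) their values of $x$ are $cR^{-1-\eps}$ apart. Hence
\begin{equation}\label{count}
\#\{w:|w|\le R,\ |\lambda(w)|\le Y\}\le C_\eps YR^\eps\qquad(Y,R\ge1).
\end{equation}

\subsection{The renormalized equation}

Given $m\ne0$, put $D_w=\lambda(w)-m$. We call $m$ \emph{good} if
\begin{itemize}
\item[(M1)] for each $\eps>0$ there is $c>0$ such that $|D_w|\ge c|w|^{-\eps}$ for all $w\ne0$;
\item[(M2)] there are primitive vectors $d\in\N^2$, with $\lambda(d)$ arbitrarily small and of either prescribed sign, such that $|D_w|\ge|\lambda(d)|^{1/4}/|\det(w,d)|$ for all $w$ not parallel to $d$.
\end{itemize}

\begin{Lem}\label{good}
Almost every $m$ is good.
\end{Lem}
\begin{proof}
Property (M1) follows from (\ref{count}) and the Borel--Cantelli lemma. For (M2), fix $M>2$ and let $|\lambda(d)|\le1$. We claim that $\sum|\det(w,d)|^{-1}\le C_M$, the sum being over the $w$ not parallel to $d$ with $1/M\le|\lambda(w)|\le M$.

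The multiples of a primitive vector $d'$ contribute at most $C_M/|\det(d',d)|$, and only if $|\lambda(d')|\le M$. Suppose $2^k\le|\det(d',d)|<2^{k+1}$. The two products on the left of (\ref{det}), for the pair $d',d$, multiply to at most $M$ in absolute value. So the larger one is comparable to $2^k$. This places $d'$ in one of two parallelograms centered at the origin, of area at most $C_M$. A symmetric convex set of area $A$ contains at most $2+2A$ primitive vectors. Summing over $k$ proves the claim.

Thus, for small $\lambda(d)$, the inequality in (M2) fails on a subset of $\{2/M\le|m|\le M/2\}$ of measure $O(|\lambda(d)|^{1/4})$. Apply the Borel--Cantelli lemma along two rapidly convergent sequences given by (T2).
\end{proof}

Fix a good $m$. A mode is \emph{near} if $|D_w|\le|w|^{1/4}$, and \emph{far} otherwise. Near modes satisfy $|x(w)|\le C|w|^{-3/4}$. From (\ref{count}) and (M1),
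\begin{equation}\label{sums}
\sum_w\frac{|w|^{-\eps}}{|D_w|}<\infty\quad(\eps>0),\qquad\qquad\sum_{w\ \rm far}\frac{|w|^{1/8}}{D_w^2}<\infty .
\end{equation}
Let $0<\delta\le\delta_0:=1/100$. Define the weight $\varpi(w)$ to be $|w|^\delta$ on near modes and $|w|^{1/20}$ on far modes, and put
$$
\|u\|_\delta=\sum\varpi(w)|u_w|,\qquad\|u\|_\delta^+=\sum\varpi(w)^{11/10}|u_w| .
$$
The first norm defines a Banach space $X_\delta$ of $\delta$-H\"older functions. Bounded sets for the second are precompact in $X_\delta$. For a function $F(z,\xi_1,\dots,\xi_k)$, even in $t$, and $u=(u_1,\dots,u_k)$, let
$$
\cK_F(u)=(\Box-m)^{-1}\Bigl(F(z,u)-\sum_i\av{\partial_{\xi_i}F(z,u)}\,u_i\Bigr).
$$
The operator $(\Box-m)^{-1}$ is unbounded, but the subtracted terms compensate for this.

\begin{Lem}\label{K}
Suppose $F$ and $\nabla_\xi F$ are locally Lipschitz. If $u\in X_\delta^k$ and $|u|_1\le B$, then $\|\cK_F(u)\|_\delta^+\le C(1+\|u\|_\delta)^2$. Here $C$ depends on $\delta$, $B$ and local bounds for $F$.
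\end{Lem}
\begin{proof}
Let $f=(\Box-m)\cK_F(u)$. This function is bounded, so the far modes are controlled by (\ref{sums}) and the Cauchy--Schwarz inequality.

Let $w=(j,l)$ be near, with $R=|w|$ large. Then $j$ and $l$ are both comparable to $R$. Put $L=R^{9/10}$ and split $u=u^<+u^>$ at frequency $L$. We have
$$
F(z,u)=F(z,u^<)+\sum_iV_iu_i^>+O(L^{-2\delta}\|u\|_\delta^2),\qquad V_i=\partial_{\xi_i}F(z,u).
$$
The first term has Lipschitz constant $O(L)$, so its coefficient at $w$ is $O(L/R)$. The far modes of $u^>$ contribute $O(L^{-1/20}\|u\|_\delta)$.

If $w'\ne w$ is near and $|w'|\ge L$, then $|x(w-w')|\le CL^{-3/4}$, so $|w-w'|\ge cL^{1/2}$ by (T1). Hence $\phi_w\phi_{w'}$ is a combination of products of cosines with frequency vectors of length at least $cL^{1/2}$. The same is true of $\phi_w^2-\av{\phi_w^2}$. The even extension of $V_i$ in $s$ has $\delta$-H\"older norm $O(1+\|u\|_\delta)$. So the near modes of $u_i^>$ contribute $\av{V_i}(u_i)_w+O(L^{-3\delta/2}(1+\|u\|_\delta)^2)$.

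Altogether $|f_w|\le CR^{-4\delta/3}(1+\|u\|_\delta)^2$, and (\ref{sums}) finishes the proof.
\end{proof}

Primes on nonlinearities denote derivatives in $\xi$. For a scalar nonlinearity $G(z,\xi)$, the derivative of $\cK_G$ at $u$ in the direction $h$ is $\cK_F(u,h)$ with $F=G'(z,\xi_1)\xi_2$. Higher derivatives, and derivatives with respect to parameters in $G$, have the same form. So $\cK_G$ is as smooth on $X_\delta$ as $G$ allows, with a loss of at most three derivatives. By the lemma, a solution of $u=\cK_G(u)$ in some $X_\delta$ belongs to $X_{\delta_0}$. The same holds for the linearized equation with data in $X_{\delta_0}$.

We say that a linear map is \emph{onto with constant $B$} if each $f$ has a preimage of norm at most $B\|f\|$. This is stable under perturbations of norm $1/(2B)$, with constant $2B$. We shall use the theorem of Graves \cite{G} in the following form. Let $\Phi'(x_0)$ be onto with constant $B$, and let $\Phi'$ be $L$-Lipschitz on the ball of radius $2B\|\Phi(x_0)\|$ about $x_0$. If $4B^2L\|\Phi(x_0)\|\le1$, then $\Phi$ has a zero in that ball.

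\subsection{The extended system}

Let $g(z,\xi)$ be even in $t$, with $g$ and $\nabla_zg$ continuous. No differentiability in $\xi$ is assumed. A \emph{wave} is a pair $(P,\mu)$, where $\mu\ne0$ and the \emph{profile} $P\in C^2(\T)$ is odd and such that $P'$ and $P''$ have no common zero. Given $n$ waves, let $\theta_i,\theta_i'$ be independent uniformly distributed angles, let $\E$ be the expectation, and put
$$
W=\sum_{i=1}^n\bigl(P_i(\theta_i)+P_i(\theta_i')\bigr),\qquad G(z,\xi)=\E\,g(z,\xi+W).
$$
Let $\Gamma_i$ be the odd part of the function $\xi\mapsto\av{\E\,g(z,u+\xi+W-P_i(\theta_i))}$. The \emph{extended system} is
\begin{align}
u&=\cK_G(u),\label{E1}\\
\av{G'(z,u)}&=m,\label{E2}\\
-\mu_iP_i''&=\Gamma_i(P_i),\qquad i=1,\dots,n.\label{E3}
\end{align}
We regard (\ref{E1}) as an equation in $X_{\delta_0}$, and (\ref{E3}) as equations in the odd continuous functions. Note that (\ref{E1}) and (\ref{E2}) imply $\Box u=G(z,u)$.

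Fix an integer $r\ge1$ and suppose $n\ge n_0:=8r+40$. By van der Corput's lemma $\av{e^{i\zeta P_i}}=O(|\zeta|^{-1/2})$, locally uniformly in $P_i$. A derivative with respect to a profile costs a factor $\zeta$ and the decay of one such term. By Fourier inversion, the compactly supported densities of $W$ and $W-P_i(\theta_i)$ are therefore of class $C^{4r+20}$, jointly in their argument and the profiles. So $G$ and $\Gamma_i$ have this smoothness, with derivatives Lipschitz in $z$. It is more than we need, and we simply say \emph{smooth}.

We also introduce formal parameters $\beta\in\R^r$, by applying the operator
$$
1+\beta_1\partial_\xi^2+\dots+\beta_r\partial_\xi^{2r}
$$
to $G$ and to each $\Gamma_i$. They serve only to compute derivatives, and our solutions always have $\beta=0$. A \emph{regular state} is a solution of (\ref{E1})--(\ref{E3}) with $n\ge n_0$ and $\tau:=\av{G'''(z,u)}\ne0$, such that
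\begin{itemize}
\item[(A)] the derivative of the system with respect to $u$, the $P_i$ and the $\mu_i$ is onto;
\item[(B)] the derivative of the system with respect to $u$, the $P_i$ and $\beta$ is onto.
\end{itemize}

\section{From the extended system to the wave equation}

In this section we show that a regular state can be replaced by another one with much smaller waves, the old waves having become part of $u$.

\subsection{Adding small waves}

Let $\Gamma(\xi)$ be a smooth odd function, depending smoothly on a parameter $\vartheta$ in a Banach space, with $\Gamma'(0)\ne0$. Consider profiles $P_i=\sqrt{I_i}\,p_i$, where $p_i=\sin+q_i$ and $q_i$ is odd and orthogonal to $\sin$. Define $W$ as before and consider the equations
\begin{equation}\label{small}
-\mu_iP_i''(\theta_i)=\E[\Gamma(W)\,|\,\theta_i],\qquad i=1,\dots,n .
\end{equation}
In Section~4 we shall also need the operators, acting on odd functions,
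\begin{equation}\label{Li}
L_iH=-\mu_iH''-\E\bigl[\Gamma'(W)\bigl(H(\theta_i)-H(\theta_i')\bigr)\,\big|\,\theta_i\bigr].
\end{equation}

\begin{Lem}\label{waves}
For small $I=(I_1,\dots,I_n)$, equations {\rm(\ref{small})} have a unique solution $(q_i,\mu_i)_i$ near $q_i=0$, $\mu_i=\Gamma'(0)$. It is nondegenerate and of class $C^2$ in $(\vartheta,I)$ up to $I_i=0$. Moreover $q_i=O(|I|)$ and
\begin{equation}\label{twist}
\mu_i-\E\,\Gamma'(W)=-\tfrac18\Gamma'''(0)I_i+O(|I|^2).
\end{equation}
There are $C^1$ functions $\tau_i(\vartheta,I)$, equal to $\Gamma'''(0)/4$ at $I=0$, such that $L_i$ is invertible whenever $I_i\tau_i\ne0$.
\end{Lem}
\begin{proof}
Divide (\ref{small}) by $A_i=\sqrt{I_i}$. The resulting equations are smooth and even in each $A_k$. At $A=0$ they read $-\mu_ip_i''=\Gamma'(0)p_i$, and the implicit function theorem applies to $(q_i,\mu_i)$.

Write $\tau=\Gamma'''(0)$ and $\tilde m=\E\Gamma'(W)$. The right side of the divided equation is
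$$
\tilde m\,p_i+\tau I_i\bigl(\tfrac16p_i^3-\tfrac12\av{p_i^2}p_i\bigr)+O(|I|^2).
$$
Its component along $\sin$ gives (\ref{twist}). Similarly,
$$
L_iH=-\mu_iH''-\tilde mH-\tfrac\tau2\bigl(P_i^2-\av{P_i^2}\bigr)H+\tau\av{P_iH}P_i+O(|I|^2).
$$
The compression of $L_i$ to the complement of $\sin$ is invertible. Its scalar Schur complement vanishes when $I_i=0$, so it has the form $I_i\tau_i$. At $I=0$ we get $\tau_i=\tau(-\frac18-\frac18+\frac12)=\tau/4$.
\end{proof}

The amplitudes of small waves can imitate the formal parameters.

\begin{Lem}\label{cumul}
Let $n\ge r$, and let the odd functions $p_i$ depend on $I$ in a $C^1$ way, with $p_i=\sin$ at $I=0$. At the point $I=\eps(1,2,\dots,n)$ there are tangent vectors $Y_1,\dots,Y_r$ such that
$$
Y_k\,\E F(W)=F^{(2k)}(0)+O(\eps)
$$
for every function $F$ of class $C^{2r+2}$ with values in a Banach space.
\end{Lem}
\begin{proof}
The odd cumulants of $W$ vanish. The even ones are $\kappa_{2k}=2\sum_iI_i^k\kappa_{2k}(p_i)$. We have $\kappa_{2k}(\sin)\ne0$ for every $k$, because the characteristic function of $\sin\theta$ is $J_0(\zeta)=\prod(1-\zeta^2/\zeta_\nu^2)$, with real $\zeta_\nu$. Put $I=\eps y$. The map $y\mapsto(\eps^{-k}\kappa_{2k})_{k\le r}$ converges in $C^1$ to $(2\kappa_{2k}(\sin)\sum_iy_i^k)_{k\le r}$. By Vandermonde's determinant this has rank $r$ at $y=(1,\dots,n)$.

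So there is a vector $Y_k$, of length $O(\eps^{-k})$ in the variable $y$, with $Y_k\kappa_{2k'}=(2k)!\,\delta_{kk'}$ for $k'\le r$. A moment equals the cumulant of the same order plus products of cumulants. Hence $Y_k\E W^{2k'}=(2k)!\,\delta_{kk'}+O(\eps)$. Now expand $F$ to order $2r+1$. The expectation of the remainder has derivative $O(\eps^{r+1})$ in $y$.
\end{proof}

\begin{Prop}\label{add}
To a regular state one can add $n_0$ arbitrarily small new waves, changing the old unknowns arbitrarily little, so as to obtain a solution of the extended system which satisfies $\tau\ne0$, {\rm(B)} and
\begin{itemize}
\item[\rm(A$'$)] the derivative with respect to $u$, all the profiles, and the $\mu_i$ of the new waves only, is onto.
\end{itemize}
\end{Prop}
\begin{proof}
Let $\vartheta$ consist of the old unknowns and $\beta$. Let $\mathcal E(\vartheta,\xi)=0$ be the old system with $g$ replaced by $g(z,\cdot+\xi)$, and let $W$ now denote the sum of the new waves. In their presence the old equations become $\E\,\mathcal E(\vartheta,W)=0$. The new equations are (\ref{small}), where $\Gamma$ is the odd part of $\av{G(z,u+\cdot)}$. At the given state $\Gamma'(0)=m\ne0$ and $\Gamma'''(0)=\tau$. Eliminate the new $(q_i,\mu_i)$ by Lemma~\ref{waves} and take $I=\eps(1,\dots,n_0)$. By (A), the old equations have solutions which tend to the given state as $\eps\to0$.

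By Lemma~\ref{cumul}, the derivative of $\E\,\mathcal E$ along $Y_k$ tends to $\partial_{\beta_k}\mathcal E$. Thus (B) for the given state implies (A$'$) for small $\eps$.

Property (B) for the new solution means that the map
$$
(u,\mbox{old profiles},\beta,I)\longmapsto\Bigl(\E\,\mathcal E,\ \bigl(\mu_i-\E\Gamma'(W)\bigr)_{i\ \rm new}\Bigr)
$$
has surjective derivative. Here we use that $\E\Gamma'(W)-m$ is a component of $\E\,\mathcal E$. At $I=0$ the derivative is block triangular by (\ref{twist}). One diagonal block is onto by (B), and the other is $-\tau/8$ times the identity. So it is onto for small $\eps$.
\end{proof}

\subsection{Bringing a wave to finite frequency}

Let $d$ run through a sequence given by (M2), so that $N=|d|\to\infty$. Both components of $d$ are comparable to $N$, and $|x(d)|\le C/N$. By (T1), $|\lambda(d)|\ge c_\eps N^{-\eps}$. For an odd function $\Pi$ on $\T$ put
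$$
\cW\Pi(z)=\Pi(d\cdot z)+\Pi(\bar d\cdot z).
$$
Then $\cW(\sin k\,\cdot)=2\phi_{kd}$ and $\Box\cW\Pi=-\lambda(d)\cW\Pi''$. The mode $kd$ is near for $k\le N^{1/8}$ and far for $k\geq N$. It follows that
\begin{equation}\label{Wnorm}
\|\cW\Pi\|_\delta^+\le N^{2\delta}\|\Pi\|_{C^2},\qquad\|(\Box-m)^{-1}\cW\Pi\|_\delta^+\le N^{2\delta}\|\Pi\|_\infty .
\end{equation}
All estimates in this subsection are meant for large $N$. In an exponent, $O(\delta)$ stands for an absolute multiple of $\delta$.

Let $R=N^\rho$ with $0<\rho\le1/100$ fixed. A vector is \emph{short} if it equals $b_0+kd+k'\bar d$ with $|b_0|,|k|,|k'|\le R$. A near mode $w$ is \emph{high} if $|w|>R^5$ and $w\ne kd$ for all $k\le R^5$. The \emph{reflections} of $(j,l)$ are the vectors $(\pm j,\pm l)$. We denote by $\avv{\cdot}$ the mean over $(z,\alpha,\alpha')\in\Omega\times\T^2$.

\begin{Lem}\label{two}
{\rm(i)} Let $\mathbf F(z,\alpha,\alpha')$ have $\delta_0$-H\"older norm at most one, and let $F(z)=\mathbf F(z,d\cdot z,\bar d\cdot z)$. If $b\in\Z^2$ is not short, then $\av{Fe^{-ib\cdot z}}=O(R^{-\delta_0})$. If $b=b_0+kd+k'\bar d$ with $|b_0|\le N^{1/2}$, then
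$$
\av{Fe^{-ib\cdot z}}=\avv{\mathbf Fe^{-i(b_0\cdot z+k\alpha+k'\alpha')}}+O(N^{-\delta_0}).
$$
{\rm(ii)} Let $w$ be high, and let $w'$ be a near mode or any vector with $|w'|\le R^3$. Suppose $w+w''$ is short for a reflection $w''$ of $w'$. Then $|w'|>R^5$, $w''=\pm w'$, and $w+w''=kd$ with $|k|\le R$. In particular $w$ is not short.

\noindent{\rm(iii)} Suppose that $\|f\|_\delta^+\le N^{O(\delta)}$, and that $|D_wf_w|\le R^{-\delta_0}N^{O(\delta)}$ whenever $w$ is near or $|w|\le R$. If $\delta$ is small compared with $\rho$, then $\|f\|_\delta\le R^{-\delta_0/40}$.
\end{Lem}
\begin{proof}
(i) We compare the integral with its translates. A translation of length $\ell$ produces a boundary error $O(\ell)$. Write $b=b_0+kd+k'\bar d$, where $b_0=\gamma d+\gamma'\bar d$ and $|\gamma|,|\gamma'|\le1/2$.

Suppose $|b_0|>R$, so that, say, $|\gamma|\ge cR/N$. Choose an integer $0<q\le1/|\gamma|$ with $|e^{2\pi iq\gamma}-1|\ge1$. Translate $z$ so that $d\cdot z$ increases by $2\pi q$ and $\bar d\cdot z$ is unchanged. This translation has length $O(1/R)$. It changes $F$ by $O(R^{-\delta_0})$ and multiplies the exponential by $e^{-2\pi iq\gamma}$, which gives the bound. If $|b_0|\le R$ and $b$ is not short, then $|b|\ge cRN$, and we translate by $\pi b/|b|^2$ instead. For the last assertion, average over the translations, of length $O(1/N)$, which move $(d\cdot z,\bar d\cdot z)$ through $[0,2\pi]^2$.

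(ii) Let $w+w''=b_0+kd+k'\bar d$. Suppose that $|w'|\le R^3$ or $w''=\pm\bar w'$. Then $v=w-kd$ satisfies $|x(v)|\le CR^{-15/4}$ and $|x(\bar v)|\le CR^3$. So $|v|\le CR^3$, and (T1) forces $v=0$. This is impossible as $w$ is high.

Hence $|w'|>R^3$ and $w''=\pm w'$. Now $v=w+w''-kd$ satisfies $|x(v)|\le CR^{-9/4}$ and $|x(\bar v)|\le CR$, so $v=0$. If $|w'|\le R^5$, then $k\ne0$ and $|w|\ge N/2$. This gives $|x(w')|\le CN^{-3/4}$, contrary to (T1).

(iii) Let $\Lambda=R^{\delta_0/3}$. The modes with $\varpi\le\Lambda$ are covered by the second hypothesis. By (\ref{sums}) they contribute at most $C\Lambda^2R^{-\delta_0}N^{O(\delta)}$. The others contribute at most $\Lambda^{-1/10}N^{O(\delta)}$.
\end{proof}

\begin{Lem}\label{cons}
Let $F$ be as in Lemma~{\rm\ref{K}}. Let $\|u_i\|_{\delta_0}$ and $|\cW\Pi_i|_1$ be bounded, and let $\|\Pi_i\|_{C^2}\le N^\delta$. Let $F_0(z,\xi)$ be the mean of $F(z,\xi+\Pi(\alpha)+\Pi(\alpha'))$ over $\alpha,\alpha'$. Put $\mathbf F=F(z,u+\Pi(\alpha)+\Pi(\alpha'))$, and let $F_1(\alpha)$ be the odd part of its mean over $z,\alpha'$. Then, for small $\delta$ and $\kappa=\delta_0/4000$,
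$$
\Bigl\|\cK_F(u+\cW\Pi)-\cK_{F_0}(u)-(\Box-m)^{-1}\cW\Bigl(F_1-\sum_i\avv{\partial_{\xi_i}F}\Pi_i\Bigr)\Bigr\|_\delta\le N^{-\kappa}.
$$
\end{Lem}
\begin{proof}
Take $R=N^{1/100}$ and call the difference $f$. By Lemma~\ref{K} and (\ref{Wnorm}), $\|f\|_\delta^+\le N^{O(\delta)}$. By Lemma~\ref{two}(i), up to a uniform error $N^{-\delta_0+O(\delta)}$, the function $(\Box-m)f$ is
$$
\mathbf F-F_0(z,u)-F_1(\alpha)-F_1(\alpha')
$$
evaluated at $\alpha=d\cdot z$, $\alpha'=\bar d\cdot z$. The displayed function has mean zero in $(\alpha,\alpha')$ for each $z$, and is orthogonal to all $\sin k\alpha$ and $\sin k\alpha'$. So the second assertion of (i) bounds $D_wf_w$ for $|w|\le R^5$ and for $w\in\N d$. For the other near modes we use (ii) and the first assertion of (i). We conclude by (iii).
\end{proof}

\begin{Prop}\label{real}
Consider a solution of the extended system, with $n_0$ new waves and some old ones, which satisfies $\tau\ne0$, {\rm(A$'$)} and {\rm(B)}. Let $(P,\mu)$ be an old wave and let $\eps>0$. Then the system without this wave has a solution with the same three properties. Its waves are within $\eps$ of the given ones, and its first component is uniformly within $\eps$ of $u+P(v\cdot z)+P(\bar v\cdot z)$, for some $v\in\N^2$.
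\end{Prop}
\begin{proof}
Take $\lambda(d)$ of the sign of $\mu$, let $K$ be the integer part of $\sqrt{\mu/\lambda(d)}$, and put $v=Kd$. Then $\lambda(v)\to\mu$ and $K\to\infty$, more slowly than any power of $N$. By (A$'$), after a change of the solution which tends to zero, we may assume $\mu=\lambda(v)$.

Let $\vartheta$ denote the other profiles, together with either the new $\mu_i$ or $\beta$. The linear estimates below hold for both choices. The system to be solved has the form
$$
\Phi(U,\vartheta):=\bigl(U-\cK_G(U),\ \av{F(z,U,\vartheta)}\bigr)=0 .
$$
Here $G$ is built from the remaining waves, and the smooth Banach space valued function $F$ collects (\ref{E2}) and the remaining equations (\ref{E3}).

\emph{Step 1: an approximate solution.} The given system is still satisfied if we replace $(P,\mu)$ by $(\Pi,\lambda(d))$, where $\Pi(\alpha)=P(K\alpha)$. We claim that its derivative in $(u,\Pi,\vartheta)$ is then onto with constant $CK^5$.

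On variations of $\Pi$ with frequencies in $K\Z$ it is the old derivative. Variations with no frequency in $K\Z$ do not affect any of the averages. In the variable $\theta=K\alpha$ they are acted on by the Hill operator $-\mu\partial_\theta^2-\Gamma'(P)$, where $\Gamma$ is the function in (\ref{E3}) for this wave. The operator has an even potential and annihilates the periodic function $P'$. So both its Floquet multipliers equal $1$. Hence it is invertible, with norm $O(K^2)$, on the functions with any given multiplier $e^{2\pi ik/K}\ne1$. This proves the claim.

Let $\mathcal E_1$ be the residual of (\ref{E1}) in this system, and put
$$
\mathcal E_2=\avv F,\qquad\mathcal E_3=-\lambda(d)\Pi''-\Gamma(\Pi)+(\avv{G'}-m)\Pi .
$$
The last term is a multiple of a component of $\mathcal E_2$, so it does not affect the claim. Put $\tilde u=u+\cW\Pi$. By Lemmas~\ref{cons} and \ref{two}(i),
\begin{equation}\label{approx}
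\Phi(\tilde u,\vartheta)=\bigl(\mathcal E_1+(\Box-m)^{-1}\cW\mathcal E_3,\ \mathcal E_2\bigr)+O(N^{-\kappa}),
\end{equation}
the first component being measured in $X_\delta$. In particular $\Phi(\tilde u,\vartheta)=O(N^{-\kappa})$. Relation (\ref{approx}) also holds for the derivatives of both sides in a direction $(h,H,\dot\vartheta)$ with $\|h\|_{\delta_0}+\|H\|_{C^2}+\|\dot\vartheta\|\le1$. To see this, apply Lemma~\ref{cons} to $G'(z,\xi_1)\xi_2+\partial_\vartheta G(z,\xi_1)\dot\vartheta$.

\emph{Step 2: the linearized equation.} Now let $R=N^{\kappa/100}$, and fix $\delta$ small compared with $\kappa$. We show that $\Phi'(\tilde u,\vartheta)$ is onto with constant $N^{\kappa/4}$. It suffices, for data $(f,e)$ of norm at most one, to solve the linearized equation with error $o(1)$ by a vector of norm $O(R^{12})$. With $V=G'(z,\tilde u)$ we have
$$
\cK_G'(\tilde u)h=(\Box-m)^{-1}\bigl((V-\av V)h-\av{G''(z,\tilde u)h}\tilde u\bigr),\qquad\|\cK_G'(\tilde u)h\|_\delta^+\le CN^{4\delta}\|h\|_\delta .
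$$
We split the data into four parts.

(a) The first part consists of $e$, the modes with $|w|\le R^5$, and the modes $kd$ with $k\le R^5$. By the claim in Step 1, it is the derivative of the main term in (\ref{approx}) in a direction $(h,H,\dot\vartheta)$ of norm at most $R^{11}$. The vector $(h+\cW H,\dot\vartheta)$ then solves the equation with error $O(R^{11}N^{-\kappa})$.

In the remaining cases $e=0$ and we take $\dot\vartheta=0$.

(b) If $f$ is carried by far modes with $|w|>R^5$, then $|f|_1\le R^{-1/4}$. So $\cK_G'f=o(1)$ by Lemma~\ref{two}(iii). If $f$ is carried by near modes with $|w|>N^{55}$, then $\|f\|_{10\delta/11}\le N^{-5\delta}$. So $\cK_G'f=o(1)$ by Lemma~\ref{K} with exponent $10\delta/11$. In both cases $h=f$ will do.

The modes which remain are high, with $|w|\le N^{55}$. For a high mode $w$, Lemma~\ref{two}(i),(ii) shows that $\av{G''(z,\tilde u)\phi_w}$ and $\av{\partial_\xi F(z,\tilde u,\vartheta)\phi_w}$ are at most $R^{-\delta_0}N^{O(\delta)}$. It also shows that the coefficient of $(V-\av V)\phi_w$ at a mode $w'$, near or with $|w'|\le R$, equals a number $M_{w'w}$ up to an error of the same size. Here
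$$
|M_{w'w}|\le Ck^{-2}\quad\mbox{if $w'=\pm(w+kv)$ is near, $|w'|>R^5$ and $0<|k|\le R/K$,}
$$
and we set $M_{w'w}=0$ in all other cases. Indeed $G'(z,u+\Pi(\alpha)+\Pi(\alpha'))$ is a $C^2$ function of $K\alpha$ and $K\alpha'$.

(c) Let $f$ be carried by high multiples of $d$. The modes of $Mf$ have $|D_{w'}|\ge R^9$ and $|w'|\le N^2$. Hence $\|(\Box-m)^{-1}Mf\|_\delta^+=o(1)$. By Lemma~\ref{two}(iii), $\cK_G'f-(\Box-m)^{-1}Mf=o(1)$. So again $h=f$ will do.

(d) Finally let $f$ be carried by high modes not parallel to $d$. This set is preserved by $M$. For such a mode, (\ref{det}) gives
$$
D_{w+kv}=\mu\bigl((k+k_0)^2-\zeta^2\bigr),\qquad\zeta^2=\frac{\omega^2K^2\det(w,d)^2}{\mu^2}+\frac m\mu ,
$$
for some real $k_0$. So $|D_{w+kv}|\ge c\zeta$, except for at most two integers $k$, which are at least $\zeta$ apart. By (M2), $|D_{w+kv}|\ge cK^{1/2}/\zeta$ for all $k$. Therefore
$$
\sum_{k\ne0}k^{-2}|D_wD_{w+kv}|^{-1/2}\le CK^{-1/4}.
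$$
Thus $M$ has norm $o(1)$ from $\ell^1(|D_w|^{1/2})$ to $\ell^1(|D_w|^{-1/2})$, and a Neumann series solves $(\Box-m-M)h_1=Mf$.

The modes of $h_1$ are near modes $\pm(w+kv)$ with $w$ a mode of $f$. Then $kx(v)$ is bounded, so $|kv|\le N^3$. Using (M1), we find that $h=f+h_1$ satisfies $\|h\|_\delta^+\le N^{O(\delta)}$. Since $h-f=(\Box-m)^{-1}Mh$, Lemma~\ref{two}(iii) gives $h-\cK_G'h-f=o(1)$. The second component of $\Phi'h$ is also $o(1)$.

\emph{Step 3: conclusion.} By Lemma~\ref{K}, $\Phi'$ has Lipschitz constant $N^{O(\delta)}$ on a ball of fixed radius about $(\tilde u,\vartheta)$. Apply the theorem of Graves with the first choice of $\vartheta$, so that $\beta$ stays zero. We get a zero of $\Phi$ at distance $O(N^{-3\kappa/4})$. The derivative there is onto for both choices of $\vartheta$. The solution and the surjectivity pass from $X_\delta$ to $X_{\delta_0}$, as noted after Lemma~\ref{K}. By Lemma~\ref{two}(i), the new value of $\tau$ tends to the old one.
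\end{proof}

\begin{Prop}\label{limit}
Suppose there is a regular state with first component $u_0$, and let $\eps>0$. Then $\Box u=g(z,u)$ has a continuous weak solution whose time average is uniformly within $\eps$ of the time average of $u_0$.
\end{Prop}
\begin{proof}
Apply Proposition~\ref{add}, and then Proposition~\ref{real} to each old wave in turn. When no old wave is left, (A$'$) is (A), and we have a new regular state. Repeating this we obtain regular states $u_k$, with sums of waves $W_k$, such that $\|W_k\|_\infty\le2^{-k}$ and $\|u_{k+1}-u_k\|_\infty\le2^{1-k}$ for $k\ge1$. The functions $P(v\cdot z)+P(\bar v\cdot z)$ have time average zero. So we can also arrange that the time averages change by less than $\eps$ in total. The sequence $u_k$ converges uniformly, and we pass to the limit in $\Box u_k=\E\,g(z,u_k+W_k)$.
\end{proof}

\section{Description of the Fu\v{c}\'ik spectrum}

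Now let $g(\xi)=a\xi^+-b\xi^-$ with $a\ne b$. We look for a regular state with $u$ independent of $t$ and symmetric about $s=\pi/2$. A sum of many small waves is almost Gaussian, so we start from
$$
G_0(\xi)=\E\,g(\xi+Z)=\tfrac12(a+b)\xi+\tfrac12(a-b)\,\E|\xi+Z|,
$$
where $Z$ is a standard normal variable. For a smooth nonlinearity $G$ and $\eta\in\R$, let $u$ solve $-u''=G(u)$ on $[0,\pi]$ with $u(\pi/2)=\eta$ and $u'(\pi/2)=0$. Put
$$
S_0=u(\pi),\qquad S_1=u'(\pi),\qquad\mathfrak m=\av{G'(u)},\qquad\tau=\av{G'''(u)}.
$$

Suppose $(a,b)$ lies outside the closure of every $\cL_j$, and take $G=G_0$. As $\eta\to\pm\infty$, $S_0/|\eta|$ tends to $U_\pm(\pi)$, where $-U_\pm''=g(U_\pm)$, $U_\pm(\pi/2)=\pm1$ and $U_\pm'(\pi/2)=0$. Positive humps of $U_\pm$ have length $\pi/\sqrt a$ and negative ones $\pi/\sqrt b$, the length being infinite if the coefficient is not positive. Our assumption says that $U_+$ and $U_-$ do not vanish at $\pi$ and have equally many zeros in $]\pi/2,\pi[$. So $U_+(\pi)U_-(\pi)<0$. Hence the analytic function $S_0$ changes sign at some isolated zero $\eta_0$.

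We need $\mathfrak m\ne0$ at $\eta_0$. This is automatic if $ab\ge0$, since $G_0'$ lies strictly between $a$ and $b$. If $ab<0$, our assumption implies $a,b<1$. On each of the two sets $b<a<1$ and $a<b<1$ we have $G_0'<1$. There the Dirichlet problem has a unique solution, which is nondegenerate, and $\mathfrak m$ is an analytic function of $(a,b)$, positive when $a,b>0$. We denote its zero set by $\cZ$. This set has measure zero, lies in $\{ab<0\}$, and does not depend on $T$.

\begin{Lem}\label{subm}
Let $G=G_0+\sum_{k=1}^r\beta_kG_0^{(2k)}$. If $r$ is large, then $(\eta,\beta)\mapsto(S_0,S_1,\mathfrak m,\tau)$ is a submersion at $(\eta_0,0)$.
\end{Lem}
\begin{proof}
Otherwise some nontrivial combination $c_0\,dS_0+c_1\,dS_1+c_2\,d\mathfrak m+c_3\,d\tau$ vanishes on $\partial_\eta$ and on all the perturbations $G_0^{(2k)}$, $k\ge1$. These span the products of a Gaussian with the even polynomials. So the combination vanishes on every even perturbation $\dot G\in C^3$.

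As $G_0(0)\ne0$, the solution $u$ is not constant. The maximum $\xi_0$ of $|u|$ is attained at finitely many nondegenerate interior critical points. By conservation of energy $u$ has the same sign at all of them, because $\int_{-\xi_0}^{\xi_0}G_0\ne0$. Take
$$
\dot G(\xi)=\bigl((1+(|\xi|-\xi_0)/\eps)^+\bigr)^4 .
$$
For $k\le3$, $\av{\dot G^{(k)}(u)}$ is asymptotic to a nonzero multiple of $\eps^{1/2-k}$. The variation of $u$ is $O(\eps^{1/2})$ in $C^1$. Letting $\eps\to0$ gives $c_3=0$, and then $c_2=0$.

The measures $\eps^{-1/2}\dot G(u)\,ds$ converge to positive point masses at the points where $|u|=\xi_0$. The response of the linearized equation to an impulse at such a point $s_i$ is $-u'(s)/u''(s_i)$ for $s>s_i$, and $u''(s_i)$ does not depend on $i$. Hence $c_0u'(\pi)+c_1u''(\pi)=0$. The same relation holds with $\partial_\eta u$ in place of $u'$. These are two independent solutions of the linearized equation, so $c_0=c_1=0$.
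\end{proof}

By the \emph{stationary system} we mean the equations $S_0=0$, $\mathfrak m=m$ and (\ref{E3}), for $G=\E\,g(\cdot+W)$. Properties (A) and (B) make sense for it, with $\eta$ in place of $u$. It does not involve $T$, and $m$ need not be good.

\begin{Prop}\label{stat}
Let $a\ne b$, and let $(a,b)$ lie outside $\cZ$ and outside the closure of every $\cL_j$. For some $r$ and some $m\ne0$, the stationary system has a solution with at least $n_0$ waves which satisfies $S_1\ne0$, $\tau\ne0$, {\rm(A)} and {\rm(B)}.
\end{Prop}
\begin{proof}
In the first two steps we work with $G_0$ in place of $g$. Everything is then smooth, whatever the number of waves.

\emph{Step 1: property} (A). Take $r$ from Lemma~\ref{subm} and add $r$ small waves. Solve their equations by Lemma~\ref{waves}, jointly with the initial value problem for $u$. Then $S_0$, $S_1$, $\mathfrak m$, $\tau$ and the $\tau_i$ are $C^1$ functions of $\eta$, $I$ and the nonlinearity.

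For $I=\eps(1,\dots,r)$, the function $S_0$ still has a zero $\eta$, which tends to $\eta_0$ as $\eps\to0$. By Lemmas~\ref{cumul} and \ref{subm}, the map $(\eta,I)\mapsto(S_0,S_1,\mathfrak m,\tau)$ is a submersion there. Also $\tau_i=\tau/4$ identically at $I=0$, so each map $(\eta,\beta)\mapsto(S_0,\tau_i)$ is a submersion. Fix a small $\eps$ and move to a nearby point where $S_0=0$, $S_1\ne0$ and $\tau\ne0$.

Now add a second group of $r$ much smaller waves, with squared amplitudes $I'=\eps'(1,\dots,r)$, and restore $S_0=0$. Their numbers $\tau_i$ are close to $\tau/4\ne0$. By Lemma~\ref{cumul}, for each wave of the first group the map $(\eta,I')\mapsto(S_0,\tau_i)$ is a submersion. So a last small move within $S_0=0$ makes all the $\tau_i$ nonzero. Let $m$ be the value of $\mathfrak m$ there. We have a solution with $m,S_1,\tau\ne0$ which satisfies (A), and for which every $L_i$ is invertible. The waves being small, $(\eta,\beta)\mapsto(S_0,\mathfrak m)$ is a submersion also with the profiles held fixed.

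\emph{Step 2: property} (B). Let $\mathcal R_r$ be the range of the derivative in (B). These spaces increase with $r$, and they are closed and of finite codimension. It suffices to prove that their union is dense, for then (B) holds after increasing $r$.

Fix $i$. All the equations depend on $G_0$ only through $G_i=\E\,G_0(\cdot+P_i(\theta_i'))$. The formal parameters produce the variations $G_i^{(2k)}$, $k\geq1$. Their Fourier transforms span the products of $e^{-\zeta^2/2}\av{e^{i\zeta P_i}}$ with the even polynomials. These products are dense among the even functions in $L^1((1+|\zeta|)^q\,d\zeta)$, for each $q$. Indeed, suppose an even function of polynomial growth annihilates them. Its product with $e^{-\zeta^2/2}\av{e^{i\zeta P_i}}$ has Gaussian decay and vanishing moments, so it is zero; and $\av{e^{i\zeta P_i}}$ has only isolated zeros.

For an odd $H$, the function $F_H=\E[G_0'(\cdot+P_i(\theta_i'))H(\theta_i')]$ is even and belongs to the Schwartz class. So the effect of varying $G_i$ by $-2F_H$ lies in the closure of $\bigcup\mathcal R_r$. Add to it the effect of varying $P_i$ by $H$. In every equation except the $i$-th equation (\ref{E3}), the profile $P_i$ is averaged twice, and the two effects cancel. In that equation it is averaged once, and what remains is $L_iH$, with $L_i$ given by (\ref{Li}). Since every $L_i$ is invertible, the closure contains all data for (\ref{E3}). It also projects onto the components $(S_0,\mathfrak m)$, by Step 1. Hence it is the whole space.

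\emph{Step 3: removal of the Gaussian.} Replace $Z$ by $\nu$ identical waves with profile $\sqrt{\sigma/\nu}\,p$, where $\sigma$ is near $1$ and $p=\sin+q$. For small $q$, the function $\psi(\zeta)=\av{e^{i\zeta p}}$ satisfies $|\psi(\zeta)|\le(1+c\zeta^2)^{-1/4}$. For $k=0,1,2$ we therefore have
$$
\psi\bigl(\zeta\sqrt{\sigma/\nu}\bigr)^{2\nu-k}\longrightarrow e^{-\sigma\av{p^2}\zeta^2}\qquad(\nu\to\infty).
$$
The same holds for the derivatives in $(\sigma,q)$, and for large $\nu$ these functions are dominated by a multiple of any given negative power of $1+|\zeta|$. For a symmetric variable $V$,
$$
\E|\xi+V|=\frac2\pi\int_0^\infty\bigl(1-\cos(\xi\zeta)\,\E e^{i\zeta V}\bigr)\frac{d\zeta}{\zeta^2}.
$$
So the averages of $g$ over these waves, or over all but one of them, converge to Gaussian averages locally in every $C^k$ norm, jointly in $(\xi,\sigma,q)$.

Apply Lemma~\ref{waves} with $n=1$ and $I=\sigma/\nu$ to one of the identical waves, the others being absorbed in $\Gamma$. Its estimates are uniform in $\nu$, and they may be differentiated in the parameters. The requirement that all $\nu$ profiles agree is thus solved by a contraction. It gives $q=O(1/\nu)$ and $\nu(\mu-\mathfrak m)\to-\tau\sigma/8$, both in $C^1$. The previous equations converge in $C^1$ to those for the Gaussian of variance $\sigma$. By (A) they have, for $\sigma=1$ and large $\nu$, a solution close to that of Step 1.

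Split the variations of the $\nu$ profiles into those which are all equal and those whose sum is zero. Variations of the second kind leave the other equations unchanged. On their own equations they act through the operator (\ref{Li}), which is invertible because $\tau\ne0$. It remains to consider equal variations. For these (A) is inherited. For (B) we must add the component $\nu(\mu-\mathfrak m)$ and the variable $\sigma$. In the limit, the vector $\partial_\sigma-\frac12\partial_{\beta_1}$ annihilates the previous equations and $\tau$, by the heat equation. It changes $-\tau\sigma/8$ at the rate $-\tau/8\ne0$. With Step 2, this gives (B) for large $\nu$.
\end{proof}

\begin{Prop}\label{start}
Let $(a,b)$ be as in Proposition~{\rm\ref{stat}}. There is a set $\mathcal T(a,b)$, which is a finite union of sets $T_0\N$ with $T_0>0$, with the following property. For every admissible $T\notin\mathcal T(a,b)$ there are a good $m$ and a regular state whose first component is a nonzero function of $s$.
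\end{Prop}
\begin{proof}
Let $m_0$ be the number $m$ of Proposition~\ref{stat}. By (A), the solution found there lies on a $C^1$ curve of such solutions, parametrized by $m$ near $m_0$. Put $V_m=G'(u)$, so that $\av{V_m}=m$. Let $\Lambda_j(m)$ be the Dirichlet eigenvalues of $-\partial_s^2-V_m$, with eigenfunctions normalized by $\av{\psi_j^2}=1$. As $j\to\infty$ we have $\psi_j-\sqrt2\sin js\to0$ uniformly. Hence
$$
\Lambda_j'(m)=-\av{\psi_j^2\,\partial_mV_m}\longrightarrow-1,
$$
uniformly for $m$ near $m_0$. So $\Lambda_j$ is strictly decreasing for $j>j_0$, say.

Let $\mathcal T(a,b)$ be the set of periods such that $\omega^2l^2=\Lambda_j(m_0)$ for some $j\le j_0$ and $l\ge1$. For $T\notin\mathcal T(a,b)$, all but countably many $m$ close to $m_0$ satisfy $\Lambda_j(m)\ne\omega^2l^2$ for all $j,l\ge1$. By Lemma~\ref{good} we can choose such an $m$ which is good. We then have a solution of (\ref{E1})--(\ref{E3}), and $u\ne0$ because $S_1\ne0$.

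It remains to check (A) and (B). Split $X_{\delta_0}$ into the span of the modes $(j,0)$ with $j$ odd, and the span of the others. The linearized system respects this splitting. On the first space, given data $f$ for (\ref{E1}), put $h=f+h_1$. We obtain for $h_1$ an ordinary differential equation with continuous data, and the condition $h_1(\pi)=0$ is the linearization of $S_0=0$. So here (A) and (B) follow from those of the stationary system.

The second space does not affect (\ref{E2}) or (\ref{E3}). On it the derivative of (\ref{E1}) is $h\mapsto h-(\Box-m)^{-1}(V_m-m)h$, a compact perturbation of the identity by Lemma~\ref{K}. An element of its kernel solves $\Box h=V_mh$. By the choice of $m$ it is independent of $t$. It is then antisymmetric about $\pi/2$, hence a multiple of $u'$. Since $h(\pi)=0$ and $S_1\ne0$, it vanishes. So this operator is invertible.
\end{proof}

We are ready to describe the spectrum.

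\begin{Thm}\label{main}
Let $T$ be admissible. Suppose that $a\ne b$, that $(a,b)$ belongs to none of the sets $\cL_j$, and, in case $ab<0$, that it does not belong to the null set $\cZ$. Then
$$
u_{tt}-u_{ss}=au^+-bu^-,\qquad u(0,t)=u(\pi,t)=0,
$$
has a nonzero continuous $T$-periodic weak solution. On the other hand $\Sigma_T\cap\cL_1=\emptyset$. In particular, if $a\ne b$, $ab\ge0$ and $a,b\le9$, then $(a,b)\in\Sigma_T$ if and only if $(a-1)(b-1)\ge0$.
\end{Thm}
\begin{proof}
On the boundary of $\cL_j$ there are stationary solutions. Otherwise choose $q\in\N$ so large that $T/q\notin\mathcal T(a,b)$. Propositions~\ref{start} and \ref{limit} give a solution of period $T/q$ with nonzero time average.

Testing the equation with $\sin s$ gives $(a-1)\av{u^+\sin s}=(b-1)\av{u^-\sin s}$. In $\cL_1$ this forces $u=0$. The sets $\cL_j$ with $j\ge3$ do not meet $\{a,b\le9\}$.
\end{proof}

The tangent cone to $\cL_j$ at its vertex is $|a+b-2j^2|\le|a-b|/j$. The next result shows that none of these sets can be dropped from Theorem~\ref{main}, or replaced by a set with a smaller opening.

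\begin{Thm}\label{sharp}
Let $T$ be admissible, let $j$ be odd and let $0<\gamma<1/j$. In some neighborhood of $(j^2,j^2)$, no pair with $a\ne b$ and $|a+b-2j^2|\le\gamma|a-b|$ belongs to $\Sigma_T$.
\end{Thm}
\begin{proof}
We return to the original time variable. If $h\in D(\Box)$ and $\Box h=f$, then variation of constants for each time harmonic gives
$$
h=q(t+s)-q(t-s)+cs+J(s,t),\qquad J=-\frac12\int_0^s\!\!\int_{t-s+s'}^{t+s-s'}f(s',t')\,dt'\,ds'.
$$
Here $q$ is $T$-periodic with mean zero, and $q(t+\pi)-q(t-\pi)=-c\pi-J(\pi,t)$. The norms of $J$ and of $J(\pi,\cdot)$ in $L^\infty\cap W^{1,1}$, and the number $|c|$, are at most $C\|f\|_{L^1}$. It follows that $\|q\|_{L^1}$ and $\sup_s\|h(s,\cdot)\|_{L^1}$ are at most $C(\|h\|_{L^1}+\|f\|_{L^1})$.

Suppose there are solutions $u_n$ with $\av{|u_n|}=1$, for pairs $(a_n,b_n)\to(j^2,j^2)$ as in the statement. By (T2), $\omega^2$ is irrational, so $j^2$ is a simple eigenvalue. By the last estimate no mass escapes to $s=0,\pi$. Along a subsequence, $u_n$ therefore converges weakly, as a measure, to $A\sin js$ for some $A$.

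Apply the formula to $h_n=u_n-A\sin js$. As $\Box h_n\to0$ weakly, compactness shows that $J_n$ and $J_n(\pi,\cdot)$ tend to zero in $L^1$, and so $c_n\to0$. Thus, in $L^1$,
$$
u_n-A\sin js-q_n(t+s)+q_n(t-s)\to0,\qquad q_n(\cdot+2\pi)-q_n\to0 .
$$
For $\xi\in\R$ consider the functions $|\xi+q_n(t_1)-q_n(t_2)|$ on $(\R/T\Z)^2$. Their weak limits, as measures, are invariant under the irrational rotation by $2\pi$ in each variable separately. So, along a subsequence, they converge to constants $\Psi(\xi)$. The function $\Psi$ is even and Lipschitz, and $\Psi(\xi)\ge|\xi|$. Hence $|u_n|$ converges weakly to $\Psi(A\sin js)$.

Testing the equation with $\sin js$ gives $|\av{|u_n|\sin js}|\le\gamma|\av{u_n\sin js}|$. As $j$ is odd and $\Psi$ is even, in the limit
$$
\frac{\gamma\pi|A|}2\ge\int_0^\pi\Psi(A\sin js)\sin js\,ds=\frac1j\int_0^\pi\Psi(A\sin s)\sin s\,ds\ge\frac{\pi|A|}{2j}.
$$
So $A=0$, and then $\Psi(0)=0$. This contradicts $\av{|u_n|}=1$.
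\end{proof}

\section{Large solutions of an asymptotically linear problem}

We turn to the problem
\begin{equation}\label{p}
\left\{\begin{array}{l}
u_{tt}-u_{ss}=au^+-bu^-+p(s,t,u)\quad\mbox{in }]0,\pi[\times\R,\\
u(0,t)=u(\pi,t)=0,\qquad u(s,t+T)=u(s,t).
\end{array}\right.
\end{equation}
We assume that
\begin{itemize}
\item[(H1)] $p$ is $T$-periodic and even in $t$, and $p$, $p_s$ and $p_t$ are continuous;
\item[(H2)] $|p|+|p_s|+|p_t|=o(|u|)$ as $|u|\to\infty$, uniformly in $(s,t)$.
\end{itemize}
In \cite{GT} the pair $(a,b)$ lies off the Fu\v{c}\'ik spectrum and the slopes of the nonlinearity are restricted. Here $(a,b)$ lies in the spectrum, and $p$ need only be continuous in $u$.

\begin{Thm}\label{forced}
Let $a\ne b$, and let $(a,b)$ lie outside $\cZ$ and outside the closure of every $\cL_j$. Let $T$ be admissible and not in the discrete set $\mathcal T(a,b)$. If $p$ satisfies {\rm(H1)} and {\rm(H2)}, then problem {\rm(\ref{p})} has continuous weak solutions of arbitrarily large $L^2$ norm.
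\end{Thm}
\begin{proof}
For $\ell>0$ put $g_\ell(z,\xi)=a\xi^+-b\xi^-+p(z,\ell\xi)/\ell$. By (H2), as $\ell\to\infty$ the last term and its gradient in $z$ tend to zero uniformly on compact sets. In the extended system all derivatives in $\xi$ and in the profiles fall on the densities. So, near the regular state of Proposition~\ref{start}, the system for $g_\ell$ converges in $C^2$ to the system for $a\xi^+-b\xi^-$.

By (A) and the theorem of Graves, there is a regular state for $g_\ell$ when $\ell$ is large. Its first component tends to the nonzero function of Proposition~\ref{start}. Proposition~\ref{limit} gives continuous solutions $u_\ell$ of $\Box u=g_\ell(z,u)$ whose time averages tend to that function. The functions $\ell u_\ell$ solve (\ref{p}), and their norms tend to infinity.
\end{proof}

\begin{thebibliography}{99}

\bibitem{AK} D.~V. Anosov and A.~B. Katok, New examples in smooth ergodic theory. Ergodic diffeomorphisms, Trans. Moscow Math. Soc. 23 (1970), 1--35.

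\bibitem{BFS} A.~K. Ben-Naoum, C. Fabry and D. Smets, Structure of the Fu\v{c}\'ik spectrum and existence of solutions for equations with asymmetric nonlinearities, Proc. Roy. Soc. Edinburgh Sect. A 131 (2001), 241--265.

\bibitem{BB} M. Berti and P. Bolle, Cantor families of periodic solutions for completely resonant nonlinear wave equations, Duke Math. J. 134 (2006), 359--419.

\bibitem{Bo} J.-M. Bony, Calcul symbolique et propagation des singularit\'es pour les \'equations aux d\'eriv\'ees partielles non lin\'eaires, Ann. Sci. \'Ecole Norm. Sup. 14 (1981), 209--246.

\bibitem{Br} H. Brezis, Periodic solutions of nonlinear vibrating strings and duality principles, Bull. Amer. Math. Soc. 8 (1983), 409--426.

\bibitem{CW} W. Craig and C.~E. Wayne, Newton's method and periodic solutions of nonlinear wave equations, Comm. Pure Appl. Math. 46 (1993), 1409--1498.

\bibitem{D} E.~N. Dancer, On the Dirichlet problem for weakly non-linear elliptic partial differential equations, Proc. Roy. Soc. Edinburgh Sect. A 76 (1977), 283--300.

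\bibitem{FG} D.~G. de Figueiredo and J.-P. Gossez, On the first curve of the Fu\v{c}\'ik spectrum of an elliptic operator, Differential Integral Equations 7 (1994), 1285--1302.

\bibitem{F} S. Fu\v{c}\'ik, Boundary value problems with jumping nonlinearities, \v{C}asopis P\v{e}st. Mat. 101 (1976), 69--87.

\bibitem{GMP} G. Gentile, V. Mastropietro and M. Procesi, Periodic solutions for completely resonant nonlinear wave equations with Dirichlet boundary conditions, Comm. Math. Phys. 256 (2005), 437--490.

\bibitem{GT} P. Gir\~ao and H. Tehrani, On the Fu\v{c}ik spectrum of the wave operator and an asymptotically linear problem, arXiv:1407.0190.

\bibitem{G} L.~M. Graves, Some mapping theorems, Duke Math. J. 17 (1950), 111--114.

\bibitem{JMR} J.-L. Joly, G. M\'etivier and J. Rauch, Resonant one dimensional nonlinear geometric optics, J. Funct. Anal. 114 (1993), 106--231.

\bibitem{Kh} A.~Ya. Khinchin, Continued Fractions, University of Chicago Press, 1964.

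\bibitem{McK} P.~J. McKenna, On solutions of a nonlinear wave question when the ratio of the period to the length of the interval is irrational, Proc. Amer. Math. Soc. 93 (1985), 59--64.

\bibitem{R} P.~H. Rabinowitz, Free vibrations for a semilinear wave equation, Comm. Pure Appl. Math. 31 (1978), 31--68.

\end{thebibliography}

\end{document}
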